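\documentclass[a4paper,notitlepage]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\Hch}{H_1^{\mathrm{ch}}}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
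\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{section}
\setenumerate[1]{label={\alph*)}}

\title{A Short Proof of the Convergence of Degree One Trace Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Ekeren and Heluani attach trace functions to a self-extension of a module over a conformal vertex algebra. Under two finiteness conditions they prove that these converge to flat sections of the dual of the first chiral homology of elliptic curves. We give a short, self-contained proof, for any number of marked points. One commutator identity shows that the trace functions vanish on boundaries, are flat, and obey the insertion formula. Finite dimensionality of the first chiral homology, with an explicit bound, is read off from five rational functions.
\end{abstract}

\section{Introduction}

\begin{nolabel}
Let an associative algebra act on a finite dimensional space by $a\mapsto X_a$. A self-extension of this module amounts to a first order deformation $X_a+\epsilon\sigma_a$, and then $\sigma_{[a,b]}=[\sigma_a,X_b]+[X_a,\sigma_b]$. For any operator $\bX$, expanding the brackets gives
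\begin{equation}\label{eq:identity}
\sigma_a[X_b,\bX]-\sigma_b[X_a,\bX]-\bigl([\sigma_a,X_b]+[X_a,\sigma_b]\bigr)\bX
=[X_b,\sigma_a\bX]-[X_a,\sigma_b\bX].
\end{equation}
The right hand side is traceless. Hence the functional $a\otimes b\mapsto\tr\sigma_aX_b$ kills the boundaries $a\otimes[b,c]-b\otimes[a,c]-[a,b]\otimes c$.
\end{nolabel}

\begin{nolabel}
In \cite{EH} van Ekeren and Heluani construct the counterpart of this functional for the chiral homology \cite{BD} of the elliptic curve $E_\tau=\CC^\times/q^\Z$, $q=e^{2\pi i\tau}$. Let $V$ be a conformal vertex algebra of central charge $c_V$ and let $0\to M\to E\to M\to0$ be an exact sequence of $V$-modules. A linear splitting gives
\begin{equation}\label{eq:blocks}
Y^E(z^{L_0}a,z)=\begin{pmatrix}X(a,z)&\sigma(a,z)\\0&X(a,z)\end{pmatrix}.
\end{equation}
A chiral $1$-chain with $n$ marked points is a sum of tensors $\alpha=a_0\otimes\dots\otimes a_n\otimes f$, with $f$ an elliptic function of $z_0,\dots,z_n$. Its trace function is the formal series
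\begin{equation}\label{eq:S}
S^n(\alpha)=\ct_{z_0}\ f\cdot\tr_M\sigma(a_0,z_0)X(a_1,z_1)\cdots X(a_n,z_n)\,q^{L_0-c_V/24},
\end{equation}
where $\ct$ is the constant term and $f$ is expanded in $|qz_0|<|z_n|<\dots<|z_0|$.

Let $R_V$ be Zhu's $C_2$-algebra and $A$ the associated graded of $V$ for Li's filtration. The hypothesis concerns their Poisson and Koszul homology (see \ref{no:homology}):
\begin{equation}\label{eq:F}
\dim\HP_1(R_V)<\infty\qquad\text{and}\qquad\dim\HK_1(A)<\infty.
\end{equation}
Our purpose is to give a simpler proof of the following main theorem of \cite{EH}, which is Theorem 10.23 there for $n=1$ and Theorem 11.1 for all $n$.

\begin{thm*}[\ref{thm:main}]
Assume \eqref{eq:F}. For every cycle $\alpha$ the series $S^n(\alpha)$ converges and continues to an elliptic function of the marked points; $S^1(\alpha)$ is a holomorphic function of $\tau$ alone. The $S^n$ do not depend on the splitting. They are flat sections of the dual of the first chiral homology, and together form a degree $1$ conformal block on the torus.
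\end{thm*}

On the way we obtain the finite dimensionality that \cite{EH} deduces from \eqref{eq:F}.

\begin{thm*}[\ref{thm:finite}]
For every $\tau$ one has $\dim\Hch(E_\tau,V)\le\dim\HP_1(R_V)+\dim\HK_1(A)$.
\end{thm*}
\end{nolabel}

\begin{nolabel}
As in \cite{EH}, the outline is Zhu's \cite{Zhu}: finite generation gives a differential equation with a regular singular point, and one then inducts on $n$. We replace the three parts of \cite{EH} that carry out this outline.
\begin{enumerate}
\item The Fourier space Borcherds identity of \cite[\S\S7--8]{EH} is proved there by contour integration and manipulation of modes. We expand in $q$ first. The coefficients of an elliptic function are then rational, and the ordinary Borcherds identity applies.
\item Vanishing on boundaries, the zero mode recursions, the differential equations and the insertion formula are separate computations in \cite[\S9]{EH}. We compute $S^n(d_2\beta)$ once, by \eqref{eq:identity}, for a chain $\beta$ which need not be elliptic (Proposition \ref{prop:stokes}). Flatness and the insertion formula each follow from one choice of $\beta$.
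\item The finiteness proof in \cite[\S10]{EH} imports from \cite{EH18} generators of the de Rham cohomology of a configuration space, with exact formulas for their boundaries. It then passes to the second page of a spectral sequence. An upper bound only requires a sufficient supply of boundaries, and we use just the leading terms of five functions.
\end{enumerate}
Beyond the axioms and elementary function theory, the proofs of the two theorems quote three facts: the exponential change of coordinates, the basic properties of Li's filtration, and the principality of finitely generated ideals of holomorphic functions on a disc.
\end{nolabel}

\begin{nolabel}
Several ingredients are borrowed. The five functions, and their relation to the Poisson and Koszul complexes, come from \cite{EH18,EH}; see also \cite{EH23}. The connection and the insertion formula are already written in terms of $d_2$ in \cite[\S\S5--6]{EH}, although the trace identities are not derived from these expressions. Arguing coefficientwise in $q$ is the usual method of sewing, and Lemma \ref{lem:remove} is propagation of vacua at the level of chains \cite{TUY,BD}. Induction on conformal weight is due to Zhu. It amounts to degenerating to the cuspidal cubic, whose first chiral homology Shan, Yan and Zhu \cite{SYZ} suggest comparing with $\HP_1(R_V)$. The preprint \cite{Zu} on higher genus retains the genus one method of \cite{EH}.
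\end{nolabel}

\begin{nolabel}\label{no:caveat}
One point about the hypotheses needs care. In \cite[1.6--1.7 and Theorem 10.9]{EH} the second condition in \eqref{eq:F} is treated as equivalent to finite generation, as a differential ideal, of the kernel of the map from the arc algebra of $R_V$ to $A$. The latter condition implies the former when $\dim R_V<\infty$, but not in general (Example \ref{ex:ising}). The two convergence theorems cited above are stated under \eqref{eq:F}, and we prove them in full. We also show that the condition on the kernel can replace $\dim\HK_1(A)<\infty$ for quasi-lisse $V$ (Proposition \ref{prop:ql}). We do not settle whether it can do so for arbitrary $V$.
\end{nolabel}

\begin{nolabel}
Sections \ref{sec:prelim} and \ref{sec:chains} fix notation and define the chiral complex. Section \ref{sec:traces} contains the formal properties of the trace functions, Section \ref{sec:finite} the finiteness theorem, and Section \ref{sec:conv} the proof of the main theorem. Section \ref{sec:examples}, which that proof does not use, treats arc algebras and examples.
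\end{nolabel}

\section{Preliminaries on Vertex Algebras}\label{sec:prelim}

This section records our conventions and defines the two groups in \eqref{eq:F}. Our additive coordinate is $2\pi i$ times that of \cite{EH}, which only rescales the differentials and the connection.

\begin{nolabel}
The conformal vertex algebra $(V,\vac,\omega,Y)$ is $\Z_{\ge0}$-graded with finite dimensional pieces. A module is a direct sum of finite dimensional generalized eigenspaces of $L_0$, with eigenvalues bounded below in real part. On any module the Borcherds identity
\begin{equation}\label{eq:borcherds}
\res_z\bigl(Y(a,z)Y(b,w)\,i_{z,w}r-Y(b,w)Y(a,z)\,i_{w,z}r\bigr)=\res_{z=w}\,r\,Y\bigl(Y(a,z-w)b,w\bigr)
\end{equation}
holds for $r\in\CC[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$. Here $i_{z,w}$ denotes expansion in $|z|>|w|$.

The fields $Y[a,t]=Y(e^{tL_0}a,e^t-1)=\sum_ka_{[k]}t^{-k-1}$ define a second conformal vertex algebra structure on $V$, isomorphic to the first \cite[\S4.2]{Zhu}, \cite[\S7.4]{Huang}. Its conformal vector is $\tom=\omega-\frac{c_V}{24}\vac$ and its translation operator is $T=\tom_{[0]}=L_{-1}+L_0$. We form $R_V$ and $A$ using this second structure, and write $\Delta_a$ for the conformal weight of $a$ in it.
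\end{nolabel}

\begin{nolabel}
Let $F^pV$ be the span of the vectors $a^1_{[-k_1-1]}\cdots a^r_{[-k_r-1]}b$ with $k_i\ge0$ and $\sum k_i\ge p$. This filtration is finite on each weight space. By \cite{Li},
\begin{equation}\label{eq:li}
TF^p\subset F^{p+1},\qquad (F^p)_{[k]}F^s\subset
\begin{cases}F^{p+s-k-1}&k<0,\\ F^{p+s-k}&k\ge0.\end{cases}
\end{equation}
Moreover $A=\gr_FV$ is a commutative algebra under $ab=a_{[-1]}b$, with derivation $T$. It is generated as a differential algebra by $A^0=R_V=V/V_{[-2]}V$, which is a Poisson algebra with $\{a,b\}=a_{[0]}b$. We abbreviate $R=R_V$.
\end{nolabel}

\begin{nolabel}\label{no:homology}
For a commutative algebra $U$, the map $a\otimes b\mapsto b\,da$ identifies the module $\Omega_U$ of K\"ahler differentials with the quotient of $U\otimes U$ by the \emph{Leibniz relations}
\begin{equation}\label{eq:leibniz}
a\otimes bc+b\otimes ac-ab\otimes c.
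\end{equation}
The group $\HP_1(R)$ is the kernel of $\Omega_R\to R$, $b\,da\mapsto\{a,b\}$, modulo the span of
\begin{equation}\label{eq:poisson}
\{b,c\}\,da-\{a,c\}\,db-c\,d\{a,b\}.
\end{equation}
The group $\HK_1(A)$ is the first homology of $\wedge^\bullet\Omega_A$ under contraction with $T$. Thus it is the kernel of $\Omega_A\to A$, $b\,da\mapsto b\,Ta$, modulo the span of
\begin{equation}\label{eq:koszul}
c\,(Tb)\,da-c\,(Ta)\,db.
\end{equation}
\end{nolabel}

\section{Elliptic Functions and Chiral Chains}\label{sec:chains}

Here we recall the complex and the connection of \cite[\S5]{EH}, allowing some coefficients which are not elliptic.

\begin{nolabel}
Put $\ell=2\pi i\tau$, so that $q=e^\ell$, and let $\OO$ be the ring of holomorphic functions on $|q|<1$. With $z=e^t$ define
\begin{equation}\label{eq:zeta}
\zeta(t)=\frac12\,\frac{z+1}{z-1}-\sum_{k\ge1}\Bigl(\frac{q^kz}{1-q^kz}-\frac{q^k/z}{1-q^k/z}\Bigr).
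\end{equation}
This function is odd, its Laurent series lies in $t^{-1}+t\,\OO[[t]]$, and $\zeta(t+\ell)=\zeta(t)-1$. Hence
\[
\wp=-\zeta'\qquad\text{and}\qquad\theta(r,s,t)=\zeta(r-s)+\zeta(s-t)+\zeta(t-r)
\]
are elliptic, that is, periodic under $2\pi i$ and $\ell$ in each variable.

Let $\hG_n$ be the $\OO$-algebra generated by the functions $\zeta(t_i-t_j)$, $1\le i<j\le n$, and all their derivatives in $t_1,\dots,t_n,\ell$. It is stable under the shifts $t_i\mapsto t_i\pm\ell$. Let $\Gamma_n$ be its subalgebra of elliptic functions. This contains the ring of Jacobi forms used in \cite{EH}, whose elements are polynomials in Eisenstein series, the $\theta(t_i,t_j,t_k)$ and the $\wp^{(k)}(t_i-t_j)$.

Taking a Laurent coefficient along a diagonal maps $\hG_n$ to $\hG_{n-1}$ and $\Gamma_n$ to $\Gamma_{n-1}$. We have $\Gamma_1=\OO$. Since an elliptic function with at most one simple pole is constant, $\Gamma_2$ has the $\OO$-basis $1,\wp,\wp',\dots$.
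\end{nolabel}

\begin{nolabel}
Fix $n\ge1$ and put $C^n_k=V^{\otimes(n+k)}\otimes\Gamma_{n+k}$ for $k=0,1,2$. Define $\widehat C^n_k\supset C^n_k$ in the same way from $\hG_{n+k}$. Besides $t_1,\dots,t_n$, the variables are $t_0$ in degree $1$ and $u,v$ in degree $2$. Write $\ba=a_1\otimes\dots\otimes a_n$, and let a superscript $(i)$ on an operator mean that it acts on $a_i$. The differentials are
\begin{align}
d_1(a_0\otimes\ba\otimes f)&=\sum_{i=1}^n\res_{t_0=t_i}Y[a_0,t_0-t_i]^{(i)}\ba\otimes f,\notag\\
d_2(a\otimes b\otimes\ba\otimes g)&=\sum_{i=1}^n\res_{v=t_i}a\otimes Y[b,v-t_i]^{(i)}\ba\otimes g\label{eq:d2}\\
&\quad-\sum_{i=1}^n\res_{u=t_i}b\otimes Y[a,u-t_i]^{(i)}\ba\otimes g-\res_{u=v}Y[a,u-v]b\otimes\ba\otimes g,\notag
\end{align}
where whichever of $u,v$ survives is renamed $t_0$.

We have $d_1d_2=0$ on $\widehat C^n_2$. Indeed the terms with $u$ and $v$ at different marked points cancel in pairs, and the three terms with both at $t_i$ cancel by the Borcherds identity for $Y[\cdot,t]$. Put $D_i=T^{(i)}+\partial_{t_i}$. From $Y[Ta,t]=[T,Y[a,t]]=\partial_tY[a,t]$ and integration by parts we get $d_1D_0=0$, and $d_1D_i=D_id_1$ for $i\ge1$.

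The \emph{cycles} and \emph{boundaries} are
\[
Z^n=C_1^n\cap\ker d_1,\qquad B^n=d_2C_2^n+D_0C_1^n,
\]
and the first chiral homology is $Z^n/B^n$. (In \cite{EH} one also passes to a quotient in degree $2$, which does not affect this group.) The same definition with $n=1$, using elliptic functions on the fixed curve $E_\tau$, gives $\Hch(E_\tau,V)$.
\end{nolabel}

\begin{nolabel}
For $\alpha\in Z^n$ let $\beta_\alpha=\zeta(u-t_n)\,\tom\otimes\alpha\in\widehat C_2^n$, with $t_0$ renamed $v$. The connection is given by $D_1,\dots,D_n$ and
\begin{equation}\label{eq:nabla}
\nabla\alpha=\partial_\ell\alpha-d_2\beta_\alpha+D_0\bigl(\zeta(t_n-t_0)\alpha\bigr)+\sum_{i=1}^{n-1}\zeta(t_n-t_i)D_i\alpha.
\end{equation}
A $\Gamma_n$-linear functional $S$ on $Z^n/B^n$ is \emph{flat} if, for all cycles $\alpha$ and $1\le j\le n$,
\begin{equation}\label{eq:flat}
\partial_{t_j}S(\alpha)=S(D_j\alpha),\qquad
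\Bigl(\partial_\ell+\sum_{i=1}^{n-1}\zeta(t_n-t_i)\partial_{t_i}\Bigr)S(\alpha)=S(\nabla\alpha).
\end{equation}
\end{nolabel}

\begin{lem}\label{lem:nabla}
$\nabla Z^n\subset Z^n$.
\end{lem}

\begin{proof}
Each term of \eqref{eq:nabla} is killed by $d_1$, so only ellipticity is in question. In $d_2\beta_\alpha$ the first sum of \eqref{eq:d2} vanishes, because $d_1\alpha=0$. Therefore
\[
-d_2\beta_\alpha=\res_t\zeta(t)Y[\tom,t]^{(n)}\alpha+\sum_{i=0}^{n-1}\sum_{k\ge0}\frac{(\partial^k\zeta)(t_i-t_n)}{k!}\,\tom_{[k]}^{(i)}\alpha.
\]
Only the terms with $k=0$ can fail to be elliptic, and these cancel the operators $T^{(i)}$ in \eqref{eq:nabla}. It remains to see that $\partial_\ell f+\sum_{i=0}^{n-1}\zeta(t_n-t_i)\partial_{t_i}f$ is elliptic when $f$ is. The shift $t_j\mapsto t_j+\ell$ changes the first term by $-\partial_{t_j}f$ and the sum by $\partial_{t_j}f$. For $j=n$ this uses $\sum_{i=0}^n\partial_{t_i}f=0$.
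\end{proof}

\section{Trace Functions}\label{sec:traces}

This section is formal and makes no use of \eqref{eq:F}. The extension $E$ is a direct sum over the classes modulo $\Z$ of the eigenvalues of $L_0$, and we treat one summand at a time. So let $M=\bigoplus_{k\ge0}M_k$, where the \emph{level} $M_k$ has generalized eigenvalue $h+k$, and choose a splitting which preserves levels.

\begin{nolabel}\label{no:bracket}
Given variables $z_i=e^{t_i}$ in the order $z_1,\dots,z_r$, put
\[
x_1=z_2/z_1,\quad\dots,\quad x_{r-1}=z_r/z_{r-1},\quad x_r=qz_1/z_r.
\]
The region $|qz_1|<|z_r|<\dots<|z_1|$ is given by $|x_i|<1$. By \eqref{eq:zeta}, every $g\in\hG_r$ is a power series in the $x_i$ converging on this polydisc.

By a field we mean a series $\Phi(z)=\sum\Phi_kz^{-k}$ with $\Phi_kM_j\subset M_{j-k}$, such as $X(a,z)$ or $\sigma(a,z)$. For fields $\Phi^1,\dots,\Phi^r$ set
\[
\bigl\langle g\bigm|\Phi^1(z_1)\cdots\Phi^r(z_r)\bigr\rangle=g\cdot\tr_M\Phi^1(z_1)\cdots\Phi^r(z_r)\,q^{L_0-c_V/24}.
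\]
In the trace, the exponent of $x_i$ is the level to which $\Phi^i$ is applied. Hence the product is a well defined element of $q^{h-c_V/24}\CC[\ell][[x_1,\dots,x_r]]$. The powers of $\ell$ come from the nilpotent part of $L_0$.

We extend the notation to sums of products of fields, \emph{expanding $g$ in each summand according to the order of the fields in that summand}. With $\bX=X(a_1,z_1)\cdots X(a_n,z_n)$, definition \eqref{eq:S} becomes $S^n(\alpha)=\ct_{z_0}\langle f\mid\sigma(a_0,z_0)\bX\rangle$. This is defined on all of $\widehat C^n_1$ and is $\hG_n$-linear.
\end{nolabel}

\begin{lem}\label{lem:rules}
Let $z=e^u$ and $w=e^v$, and let dots stand for fields in other variables.
\begin{enumerate}
\item If $g=\sum_kg_k\,(u-v)^k$ is the Laurent expansion in $u$ at $v$, then
\[
\ct_z\bigl\langle g\bigm|\cdots[X(a,z),X(b,w)]\cdots\bigr\rangle=\sum_k\bigl\langle g_k\bigm|\cdots X(a_{[k]}b,w)\cdots\bigr\rangle.
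\]
The same holds with $[\sigma(a,z),X(b,w)]+[X(a,z),\sigma(b,w)]$ on the left and $\sigma(a_{[k]}b,w)$ on the right.
\item $\ct_z\langle g(u)\mid X(a,z)\cdots\rangle=\ct_z\langle g(u-\ell)\mid\cdots X(a,z)\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Let $r\in\CC[y^{\pm1},(y-1)^{-1}]$, and write $X^E(a,z)$ for the matrix \eqref{eq:blocks}. Apply \eqref{eq:borcherds} on $E$ to $z^{L_0}a$, $w^{L_0}b$ and the function $r(z/w)/z$. Substituting $z=we^t$ in the residue on the right gives
\begin{equation}\label{eq:cylinder}
\ct_z\bigl(X^E(a,z)X^E(b,w)\,i_{z,w}-X^E(b,w)X^E(a,z)\,i_{w,z}\bigr)r(z/w)=\res_t\,r(e^t)\,X^E(Y[a,t]b,w).
\end{equation}
Now put $y=z/w$, and let $x$ be the coordinates of \ref{no:bracket} for the variables other than $z$. By \eqref{eq:zeta}, $g$ has an expansion in $\CC[y^{\pm1},(y-1)^{-1}][[x]]$. Expanding its coefficients in $|y|>1$, in $|y|<1$, and in powers of $t=\log y$ yields the three expansions of $g$ that occur in a). It is enough to check this on the generators, where it is clear from \eqref{eq:zeta}.

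Count the pair of fields at $z,w$ as a single factor. A fixed monomial in $x$ then involves finitely many coefficients of $g$ and finitely many levels between consecutive factors. So its coefficient in a) is a finite linear combination of matrix entries of \eqref{eq:cylinder}. The diagonal block gives the first assertion and the off-diagonal block the second.

b) The symmetry of the trace and $q^{L_0}X(a,z)=X(a,qz)q^{L_0}$ move $X(a,z)$ from the first place to the last, where it becomes $X(a,qz)$. Taking $qz$ as the new last variable permutes the $x_i$ cyclically and preserves the constant term.
\end{proof}

\begin{prop}\label{prop:stokes}
Let $\beta=a\otimes b\otimes\ba\otimes g\in\widehat C^n_2$. Put $\delta_ug=g(u-\ell,v)-g(u,v)$ and $\delta_vg=g(u,v-\ell)-g(u,v)$. Then
\[
S^n(d_2\beta)=\ct_z\ct_w\Bigl(\bigl\langle\delta_vg\bigm|\sigma(a,z)\,\bX\,X(b,w)\bigr\rangle-\bigl\langle\delta_ug\bigm|\sigma(b,w)\,\bX\,X(a,z)\bigr\rangle\Bigr).
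\]
\end{prop}

\begin{proof}
Write $X_a,\sigma_a$ for the fields of $a$ at $z$, and $X_b,\sigma_b$ for those of $b$ at $w$. Apply Lemma \ref{lem:rules} a) to each residue in \eqref{eq:d2}. The sums over $i$ telescope, and $S^n(d_2\beta)$ becomes $\ct_z\ct_w\langle g\mid\cdot\,\rangle$ evaluated on the left hand side of \eqref{eq:identity}. That identity only cancels equal words, so
\[
S^n(d_2\beta)=\ct_z\ct_w\bigl\langle g\bigm|[X_b,\sigma_a\bX]-[X_a,\sigma_b\bX]\bigr\rangle.
\]
Now apply Lemma \ref{lem:rules} b) to each commutator.
\end{proof}

\begin{cor}\label{cor:formal}
The functional $S^n$ vanishes on $B^n$, satisfies \eqref{eq:flat}, and on $Z^n$ is independent of the splitting.
\end{cor}

\begin{proof}
From $X^E(Ta,z)=z\partial_zX^E(a,z)$ we get $S^nD_0=0$ on $\widehat C^n_1$, and $S^nD_j=\partial_{t_j}S^n$ for $j\ge1$. If $g$ is elliptic then $\delta_ug=\delta_vg=0$. Hence $S^n$ kills $B^n$.

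For $\beta_\alpha$ we have $g=\zeta(u-t_n)f$, so $\delta_vg=0$ and $\delta_ug=f$. Since $\ct_zX(\tom,z)=L_0-c_V/24$, the proposition gives
\[
-S^n(d_2\beta_\alpha)=\ct_{z_0}\bigl\langle f\bigm|\sigma(a_0,z_0)\,\bX\,(L_0-c_V/24)\bigr\rangle=\partial_\ell S^n(\alpha)-S^n(\partial_\ell\alpha).
\]
Together with \eqref{eq:nabla} this proves \eqref{eq:flat}.

A change of splitting adds $[\phi,X(a,z)]$ to $\sigma(a,z)$, for a linear map $\phi:M\to M$. We treat each homogeneous component of $\phi$ separately, as a field with one term. By parts b) and a) of Lemma \ref{lem:rules}, the change in $S^n(\alpha)$ is
\[
\ct_{z_0}\bigl\langle f\bigm|[\phi,X(a_0,z_0)]\,\bX\bigr\rangle=\ct_{z_0}\bigl\langle f\bigm|\phi\,[X(a_0,z_0),\bX]\bigr\rangle=S_\phi(d_1\alpha),
\]
where $S_\phi(\ba\otimes g)=\langle g\mid\phi\,\bX\rangle$. This vanishes on cycles.
\end{proof}

\section{Finiteness}\label{sec:finite}

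In this section $n=1$, and we put $t_1=0$ and $t=t_0$. We bound the homology by keeping only the terms of top weight. The ring of scalars $K$ is $\OO$, or is $\CC$ when $\tau$ is fixed.

\begin{nolabel}\label{no:top}
Since $\CC[t^{-2},t^{-3}]=\CC\oplus\CC[\partial_t]\,t^{-2}$, the quotient of $V\otimes V\otimes\CC[t^{-2},t^{-3}]$ by the image of $D_0$ is
\[
\bar C=\bigl((V/TV)\otimes V\otimes1\bigr)\oplus W,\qquad W=V\otimes V\otimes t^{-2}.
\]
In this quotient
\begin{equation}\label{eq:trade}
a\otimes b\otimes t^{-2-j}=\tfrac1{(j+1)!}\,T^ja\otimes b\otimes t^{-2},\qquad j\ge0.
\end{equation}
Give $a\otimes b\otimes t^{-m}$ the weight $\Delta_a+\Delta_b+m-1$. The weights of $\bar C$ are bounded below and its weight spaces are finite dimensional. Sending $1\mapsto1$ and $\wp^{(j)}\mapsto\partial_t^jt^{-2}$ identifies $C_1^1/D_0C_1^1$ with $K\otimes\bar C$, and preserves the leading Laurent term of each function.

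Consider the following elliptic functions $g$, and their homogeneous components $\bar g$ of lowest degree at $u=v=0$. Here $\theta=\theta(u,v,0)$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c|c}
&\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}&\text{(v)}\\\hline
g&1&\wp(v)&\theta&\wp(u-v)\,\theta+\frac12\wp'(u-v)&\wp(u)\wp(v)\\\hline
\bar g&1&\frac1{v^2}&\frac1{u-v}+\frac1v-\frac1u&\frac1{uv(u-v)}&\frac1{u^2v^2}
\end{array}
\]
Write $\bar d_1$ and $\bar d_2$ for the differentials applied to rational functions. If $\bar g$ has degree $-m$, then in $\bar d_2(a\otimes b\otimes c\otimes\bar g)$ each $k$-th product is accompanied by a multiple of $t^{-m-k}$. No $t^{-1}$ occurs: it could only arise in (iii), where its coefficients cancel. So this element lies in $\bar C$ and has weight $\Delta_a+\Delta_b+\Delta_c+m-2$.

Replacing $\bar g$ by $g$ only adds higher powers of $t$, that is, terms of lower weight. Likewise $\bar d_1:\bar C\to V$ preserves weight and $d_1-\bar d_1$ lowers it. Let $\bar Z=\ker\bar d_1$, and let $\bar B\subset\bar Z$ be spanned by the elements $\bar d_2(a\otimes b\otimes c\otimes\bar g)$ for the five functions. We have shown that \emph{the top component of a cycle lies in $K\otimes\bar Z$, and every nonzero homogeneous element of $K\otimes\bar B$ is the top component of a boundary.}
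\end{nolabel}

\begin{lem}\label{lem:cusp}
$\dim\bar Z/\bar B\le\dim\HP_1(R)+\dim\HK_1(A)$.
\end{lem}

\begin{proof}
We first work in $\bar C/W=(V/TV)\otimes V$, where only the terms with $k=-m$ survive. Function (ii) gives $a\otimes b_{[-2]}c$, and (iii) gives the Leibniz relation \eqref{eq:leibniz}. Modulo these,
\[
a_{[-2]}b\otimes c=(Ta)b\otimes c\equiv Ta\otimes bc+b\otimes a_{[-2]}c\equiv0.
\]
Hence the quotient of $\bar C/W$ by (ii) and (iii) is $\Omega_R$. In it (i) gives \eqref{eq:poisson}. Since $\bar d_1(a\otimes b\otimes1)=a_{[0]}b$ and $\bar d_1W=V_{[-2]}V$, we obtain a map $\bar Z\to\HP_1(R)$ whose kernel is contained in $\bar B+(\bar Z\cap W)$. It remains to prove
\begin{equation}\label{eq:W}
\dim(\bar Z\cap W)/(\bar B\cap W)\le\dim\HK_1(A).
\end{equation}

Give $W\cong V\otimes V$ the tensor product of the Li filtrations, so that $\gr W=A\otimes A$. As $\bar d_1(a\otimes b\otimes t^{-2})=(Ta)b$, the space $\gr(\bar Z\cap W)$ lies in the kernel of
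\[
\mu:A\otimes A\to A,\qquad a\otimes b\mapsto(Ta)b.
\]
The boundaries coming from (iv) and (v) lie in $W$, because all their terms have $m+k\ge2$. Let the Li degrees of $a,b,c$ add up to $p$. By \eqref{eq:li} and \eqref{eq:trade}, a term with $k<0$ lies in $F^{p+m-3}W$ and a term with $k\ge0$ in $F^{p+m-2}W$. Thus only the poles of $\bar g$ contribute to $\gr^{p+m-3}W$.

The residues of (iv) at $v=0$, $u=0$ and $u=v$ are $t^{-2}$, $-t^{-2}$ and $t^{-2}$. They give the Leibniz relation \eqref{eq:leibniz} for $A$. The two poles of (v) give $a\otimes(Tb)c-b\otimes(Ta)c$, which is \eqref{eq:koszul}. So $\gr(\bar B\cap W)$ contains both families, and the quotient of $\ker\mu$ by them is $\HK_1(A)$. Counting dimensions in each weight proves \eqref{eq:W}.
\end{proof}

\begin{thm}\label{thm:finite}
For every $\tau$ one has $\dim\Hch(E_\tau,V)\le\dim\HP_1(R)+\dim\HK_1(A)$. If \eqref{eq:F} holds, then $Z^1/B^1$ is a finitely generated $\OO$-module.
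\end{thm}

\begin{proof}
Take $K=\CC$. By \ref{no:top}, the associated graded of $\Hch(E_\tau,V)$ for the weight filtration is a subquotient of $\bar Z/\bar B$. This gives the bound.

Take $K=\OO$, and choose $N$ so that $\bar Z=\bar B$ in weights above $N$. By \ref{no:top}, the top weight of a cycle can be lowered by subtracting a boundary as long as it exceeds $N$. Hence the cycles of weight at most $N$ generate the homology. They form the kernel of a map between free $\OO$-modules of finite rank. Finitely generated ideals of $\OO$ are principal \cite[Theorem 15.15]{Rudin}, so the image of this map is free. The kernel is therefore a direct summand, and is finitely generated.
\end{proof}

\section{Convergence}\label{sec:conv}

We treat one marked point by a differential equation, and then remove the other points one at a time.

\begin{prop}\label{prop:one}
Assume \eqref{eq:F}. For $M$ as in Section \ref{sec:traces} and $\alpha\in Z^1$ we have $S^1(\alpha)\in q^{h-c_V/24}\OO[\ell]$. Moreover $S^1$ vanishes on $Z^1$ unless $h$ lies in one of finitely many classes modulo $\Z$, which depend only on $V$.
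\end{prop}

\begin{proof}
Let the cycles $\alpha_1,\dots,\alpha_N$ generate $Z^1/B^1$. By Lemma \ref{lem:nabla}, $\nabla\alpha_i\equiv\sum_jQ_{ij}\alpha_j$ modulo $B^1$, for a matrix $Q=\sum_kQ^{[k]}q^k$ over $\OO$. By Corollary \ref{cor:formal} it suffices to consider the vector $s=(S^1(\alpha_i))_i$, and this satisfies $q\,ds/dq=Qs$.

The rest is Frobenius' classical argument. Write $s=q^\lambda\sum_{k\ge0}s_k(\ell)q^k$, with $\lambda=h-c_V/24$ and $s_k$ polynomial. Then
\[
\bigl(\lambda+k+\partial_\ell-Q^{[0]}\bigr)s_k=\sum_{j=1}^kQ^{[j]}s_{k-j}.
\]
Unless $\lambda+k$ is an eigenvalue of $Q^{[0]}$, the operator on the left is invertible and preserves degree. Considering the first nonzero $s_k$ gives the last assertion. It also follows that the $s_k$ have bounded degree. On the resulting finite dimensional space of polynomials, the inverse operator has norm $O(1/k)$.

Fix $0<\rho<1$. Since $\sum_j\rho^j\|Q^{[j]}\|<\infty$, we get $\rho^k\|s_k\|\le\max_{j<k}\rho^j\|s_j\|$ for all large $k$. So the series converges for $|q|<\rho$, and $\rho$ was arbitrary.
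\end{proof}

\begin{nolabel}
Let $n\ge2$ and fix $j\ne m$ in $\{1,\dots,n\}$. For $\alpha=\sum a_0\otimes\ba\otimes f\in Z^n$, let $\ba^\circ$ be $\ba$ with $a_j$ replaced by $\vac$, and let $f^\circ$ be $f$ with $t_j$ replaced by $v$. Put
\begin{equation}\label{eq:prime}
\alpha'=-\sum\ \sum_{1\le i\le n,\ i\ne j}\res_{v=t_i}\,a_0\otimes Y[a_j,v-t_i]^{(i)}\ba^\circ\otimes\theta(v,t_j,t_m)f^\circ.
\end{equation}
We regard $C_1^{n-1}$ as a subspace of $C_1^n$ by inserting $\vac$ at $t_j$. This is compatible with $d_1$. It is compatible with the trace functions because $X(\vac,z)$ is the identity.
\end{nolabel}

\begin{lem}\label{lem:remove}
We have $\alpha-\alpha'\in B^n$, and $\alpha'$ is a finite sum $\sum_pe_p\alpha_p$ with $e_p\in\Gamma_n$ and $\alpha_p\in Z^{n-1}$.
\end{lem}

\begin{proof}
Apply $d_2$ to $\sum a_0\otimes a_j\otimes\ba^\circ\otimes\theta(v,t_j,t_m)f^\circ\in C_2^n$, with $t_0$ renamed $u$. The residue at $v=t_j$ is $\alpha$, since $\theta$ has a simple pole of residue $1$ there and $Y[a_j,t]\vac=a_j+O(t)$. The other residues in $v$ give $-\alpha'$. There is no pole at $u=t_j$. The remaining residues in $u$, including the one at $u=v$, add up to $-\theta$ times a copy of $d_1\alpha$ with its $j$-th factor moved to the point $v$. This is zero, so $\alpha-\alpha'$ is a boundary. In particular $d_1\alpha'=0$.

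The variable $t_j$ enters \eqref{eq:prime} only through the Laurent coefficients of $\theta$. Hence $\alpha'=\sum e_p\alpha_p$ with $\alpha_p\in C_1^{n-1}$, where $e_p$ runs over
\[
1,\qquad\theta(t_i,t_j,t_m)\quad(i\ne j,m),\qquad\wp^{(k)}(t_j-t_i)\quad(i\ne j,\ k\ge0).
\]
Their poles in $t_j$ show that these are linearly independent over the functions not involving $t_j$. Thus $\sum e_p\,d_1\alpha_p=0$ forces every $\alpha_p$ to be a cycle.
\end{proof}

\begin{thm}\label{thm:main}
Let $V$ be a conformal vertex algebra satisfying \eqref{eq:F}, and let $E$ be a self-extension of a $V$-module $M$. Let $n\ge1$.
\begin{enumerate}
\item For $\alpha\in Z^n$, the series $S^n(\alpha)$ converges absolutely and locally uniformly for $\operatorname{Im}\tau>0$ and $|qz_1|<|z_n|<\dots<|z_1|$. Its sum is a finite linear combination of elements of $\Gamma_n$, with coefficients holomorphic in $\tau$.
\item On cycles, $S^n$ is independent of the splitting, vanishes on boundaries, and is flat.
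\item The continued functions are symmetric in the marked points, vanish when $a_0=\vac$, and for $n\ge2$ satisfy the insertion formula
\begin{equation}\label{eq:insertion}
S^n(\alpha)=\sum_pe_p\,S^{n-1}(\alpha_p).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
First take one class $h$ modulo $\Z$. Corollary \ref{cor:formal} and Lemma \ref{lem:remove} give b) and \eqref{eq:insertion} as identities of formal series. Part a) follows from Proposition \ref{prop:one} by induction on $n$. The same induction shows that only the finitely many classes of Proposition \ref{prop:one} contribute, which settles the case of general $M$.

The construction of the $e_p$ and $\alpha_p$ commutes with relabelling the marked points, so symmetry also follows by induction. Finally $\sigma(\vac,z)=0$.
\end{proof}

\begin{rem}
These are the defining properties of a degree $1$ conformal block \cite[6.1]{EH}. The insertion formula is written in \cite[6.2]{EH} with the kernel $\zeta(t_j-v)+\zeta(v-t_m)$ in place of $-\theta(v,t_j,t_m)$. The difference $\zeta(t_j-t_m)$ is independent of $v$. It multiplies $d_2$ of $\alpha$, read as a $2$-chain with $n-1$ marked points, so the two formulas agree.
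\end{rem}

\section{Arc Algebras and Examples}\label{sec:examples}

We now justify \ref{no:caveat} and give an application of the bound. Let $V$ be strongly finitely generated. Let $J$ be the arc algebra of $R$, that is, the differential algebra freely generated by $R$, and let $I$ be the kernel of the surjection $J\to A$. One calls $V$ \emph{classically free} if $I=0$. The next lemma sharpens \cite[Proposition 3.3]{EH}.

\begin{lem}\label{lem:arc}
Lifting a $1$-form to $J$ and contracting with $T$ gives $\HK_1(A)\cong I/(J\cdot TI)$. If $I$ is finitely generated as a differential ideal, this is a finitely generated $R$-module.
\end{lem}

\begin{proof}
Let $P$ be the polynomial ring in symbols $T^ky_i$, for generators $y_i$ of $R$, and write $A=P/\mathfrak a$. The identity $x\,Ty=T(xy)-y\,Tx$ shows that $P^{>0}\mathfrak a\subset P\cdot T\mathfrak a$. The complex $\wedge^\bullet\Omega_P$ is the Koszul complex of the regular sequence $(T^{k+1}y_i)$, so it resolves $P^0$. The kernel of its surjection onto $\wedge^\bullet\Omega_A$ is $\mathfrak a$ in degree $0$ and $\mathfrak a\Omega_P+P\,d\mathfrak a$ in degree $1$. The long exact sequence gives $\HK_1(A)\cong\mathfrak a^{>0}/(P\cdot T\mathfrak a)$.

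This equals $I/(J\cdot TI)$, because $J$ is the quotient of $P$ by the differential ideal generated by $\mathfrak a^0$. It is killed by $J^{>0}$, so differential generators of $I$ generate it over $R$.
\end{proof}

\begin{ex}\label{ex:ising}
For the Ising model, $I$ is nonzero and has one differential generator \cite{AEH}, so $\HK_1\ne0$. Take the tensor product with the rank one Heisenberg vertex algebra, which is classically free with $C_2$-algebra $\CC[y]$. The new kernel still has one differential generator. By the K\"unneth formula $\HK_1$ is tensored with $\CC[y]$, and so becomes infinite dimensional.
\end{ex}

\begin{prop}\label{prop:ql}
Suppose that $V$ is quasi-lisse, that is, $\Spec R$ has finitely many symplectic leaves. If $\dim\HP_1(R)<\infty$ and $I$ is finitely generated as a differential ideal, then $\dim\Hch(E_\tau,V)<\infty$ and the conclusions of Theorem \ref{thm:main} hold.
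\end{prop}

\begin{proof}
We used \eqref{eq:F} only through $\dim\bar Z/\bar B<\infty$. So it suffices to show that the left hand side of \eqref{eq:W} is finite.

The map $J\to A$ is a morphism of Poisson vertex algebras \cite[\S2]{Ar}. For $a,b\in R$ we have on $J$ the Leibniz rule $(ab)_{[0]}=\sum_{k\ge0}\frac1{k!}\bigl((T^ka)b_{[k]}+(T^kb)a_{[k]}\bigr)$. The terms with $k>0$ send $I$ into $J\cdot TI$. Hence the zero modes make $N=\HK_1(A)$ a Poisson $R$-module, finitely generated over $R$ by Lemma \ref{lem:arc}. Etingof and Schedler prove that $\dim N/\{R,N\}<\infty$ for any such module when $\Spec R$ has finitely many leaves \cite[Theorem 1.1, and its extension there to schemes of finite type]{ES}.

Since $A^{>0}=A\cdot TA$, we have $\bar d_1F^pW=F^{p+1}V$. Thus each homogeneous element of $\ker\mu$ lifts to some $\sum b\otimes c\otimes t^{-2}\in\bar Z\cap W$. For this lift, function (ii) gives
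\[
\bar d_2\sum a\otimes b\otimes c\otimes v^{-2}=-\sum\bigl(a_{[0]}b\otimes c+b\otimes a_{[0]}c\bigr)\otimes t^{-2}.
\]
So $\gr(\bar B\cap W)$ also contains $\{R,\ker\mu\}$, and \eqref{eq:W} holds with $N/\{R,N\}$ in place of $N$.
\end{proof}

\begin{cor}
Let $\mathfrak g$ be a simple Lie algebra, and $V$ a classically free quotient of its universal affine vertex algebra at a noncritical level. Then $\Hch(E_\tau,V)=0$.
\end{cor}

\begin{proof}
The map $R\otimes\wedge^\bullet\mathfrak g\to\wedge^\bullet\Omega_R$ from the Chevalley--Eilenberg complex to the Poisson complex is bijective in degree $0$ and surjective in degree $1$. So $\HP_1(R)$ is a quotient of $H_1(\mathfrak g,R)$. This vanishes by Whitehead's lemma, as $R$ is a sum of finite dimensional modules. Now apply Lemma \ref{lem:arc} and Theorem \ref{thm:finite}.
\end{proof}

\section{Conclusions}

The convergence theorem rests on two computations, Proposition \ref{prop:stokes} and Lemma \ref{lem:cusp}. The second also gives the affine cases of the vanishing result of \cite{EH} from classical freeness alone. We have not reproved the general vanishing theorem of \cite{EH}, which involves the Zhu algebra, nor the modular invariance of the space of degree $1$ conformal blocks. It would be useful to know whether Proposition \ref{prop:ql} holds without the quasi-lisse hypothesis.

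\end{document}
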